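\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\CC}{\mathfrak{C}}

\title{Empirical dual optimization for optimal stopping:\\
a corrected convergence theorem with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the convergence theorem of Belomestny (2013) for the
variance-penalized dual algorithm in optimal stopping. As printed, the
theorem is false, and we give explicit counterexamples. Under the same
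assumptions and for the same algorithm we prove an oracle inequality, using
one Bernstein-type estimate and one chaining argument. When the approximation
error is positive, it yields the printed bounds for exactly those martingale
classes for which they are true. In general an additional sampling error is
unavoidable, and our bound for it in the variance estimate is optimal up to a
logarithmic factor.
\end{abstract}

\section{Introduction}

Fix a horizon $T>0$ and a right-continuous adapted reward process $Z$ on a
filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\P)$, with
$\E\sup_{t\le T}|Z_t|^2<\infty$. We are interested in the value
\[
Y^*=\sup_{\tau}\E[Z_\tau],
\]
where $\tau$ runs through the stopping times bounded by $T$. Rogers (2002) and
Haugh and Kogan (2004) showed that $Y^*$ is the minimum of
$\E\sup_{t\le T}(Z_t-M_t)$ over martingales $M$ starting at zero. For the Doob
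martingale of the value process, the pathwise supremum equals $Y^*$ almost
surely. Other minimizers can give it a large variance; see Schoenmakers, Zhang
and Huang (2013). Belomestny (2013) therefore proposed to minimize the sample
mean of the supremum plus a multiple of its sample standard deviation. Other
remedies were later studied by Belomestny, Hildebrand and Schoenmakers (2019)
and by Belomestny, Bender and Schoenmakers (2023).

The main result of Belomestny (2013), Theorem~2.2, bounds the bias and the
standard deviation of the selected martingale by multiples of the
approximation error of the class. The argument given there combines the
self-normalized inequalities of Bercu, Gassiat and Rio (2002), a chaining with
adaptive truncation, Rosenthal-type inequalities for $U$-statistics, and a
second chaining with peeling. We know of no other proof.

\emph{That theorem cannot be proved as printed, because it is false.} Its bias
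bound lacks a term. Even with this term restored, both bounds can fail with
probability one for a class containing the Doob martingale. We therefore prove
a corrected theorem, with no change to the algorithm or to the assumptions used
in the original argument, and deduce the printed bounds from it in the cases
described in Corollary~\ref{cor}. The proof shows directly that the sample mean
and the sample standard deviation are uniformly close to their population
values. One chain serves for both, and its points are chosen to have the least
variance in their balls. No self-normalization, $U$-statistic theory or peeling
is needed.

The tools are classical, and we claim no novelty for them. Chaining goes back
to Kolmogorov and Dudley (1967), and chaining for squares and products is
treated in depth by Dirksen (2015) and Mendelson (2016). Our estimate for
empirical second moments has the same form as the one for bounded classes in
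van de Geer (2014, Theorem~2.1), which comes from Gu\'edon et al.\ (2007).
Concentration of the sample standard deviation, and its use as a penalty, were
studied for bounded losses by Maurer and Pontil (2009). Belomestny et al.\
(2022) analyze empirical variance minimization over bounded classes. None of
these results is used in the proofs below.

Section~\ref{main} states the results, Section~\ref{ex} gives the
counterexamples, and Section~\ref{concl} sums up. The proofs are in
Section~\ref{proofs}.

\section{Main results}\label{main}

\subsection{The penalized dual algorithm}

For a martingale $M$ with $M_0=0$, put
\[
Z(M)=\sup_{t\le T}(Z_t-M_t),\qquad Y(M)=\E[Z(M)],\qquad V(M)=\Var[Z(M)].
\]
Optional stopping gives $Y(M)\ge Y^*$. We observe $n\ge2$ independent copies
of the model and write $\En$ for the average over them. The sample variance is
\[
V_n(M)=\frac1{n(n-1)}\sum_{i<j}\bigl(Z^{(i)}(M)-Z^{(j)}(M)\bigr)^2
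=\frac n{n-1}\,\En\bigl(Z(M)-\En Z(M)\bigr)^2 .
\]
Given a class $\MM$ and a number $\lambda\ge0$, the algorithm returns
\begin{equation}\label{Mn}
M_n\in\operatorname*{arg\,min}_{M\in\MM}
\bigl\{\En Z(M)+\lambda\sqrt{V_n(M)}\bigr\}.
\end{equation}
As in Belomestny (2013), a measurable minimizer is taken to exist. The symbols
$Y(M_n)$ and $V(M_n)$ denote the functions $Y$ and $V$ evaluated at this random
point.

\subsection{Convergence}

Let $M(\psi)$ be continuous local martingales starting at zero, indexed by a
metric space $(\Psi,\rho)$, and let $\MM=\{M(\psi):\psi\in\widetilde\Psi\}$
with $\widetilde\Psi\subset\Psi$. Let $\psi^*\in\Psi$ be such that $M(\psi^*)$
is a martingale with $Z(M(\psi^*))=Y^*$ a.s. We assume that, for some
$\Theta,\sigma\in(0,\infty)$ and all
$\psi,\phi\in\widetilde\Psi\cup\{\psi^*\}$,
\begin{equation}\label{mod}
\langle M(\psi)-M(\phi)\rangle_T\le\Theta^2\rho^2(\psi,\phi)\quad\text{a.s.},
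\qquad \rho(\psi,\psi^*)\le\sigma .
\end{equation}
In particular, the elements of $\MM$ are true martingales. Let $N(\varepsilon)$
be the least number of closed $\varepsilon$-balls covering $\widetilde\Psi$,
and assume that
\[
\CC=\int_0^\sigma\frac{J(\varepsilon)}{\varepsilon}
\sqrt{\log(1+N(\varepsilon))}\,d\varepsilon<\infty,
\qquad\text{where}\quad
J(\varepsilon)=\int_0^\varepsilon\sqrt{\log(1+N(r))}\,dr .
\]

\begin{rem}\label{conv}
These are the assumptions of Belomestny (2013), with two implicit conventions
spelled out. First, \eqref{mod} covers the pairs $(\psi,\psi^*)$, to which it
is also applied in that paper. Second, we use separable versions. That is,
there is a countable $\Psi_0\subset\widetilde\Psi$ such that, almost surely,
every $\psi\in\widetilde\Psi$ is the limit of a sequence $\psi_m\in\Psi_0$ with
$Z^{(j)}(M(\psi_m))\to Z^{(j)}(M(\psi))$ for all $j\le n$.
\end{rem}

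For $0<\delta<1$, define
\[
\lambda_n=\frac{4\bigl(2\sqrt{2\log(8/\delta)}+\CC\bigr)}{\sqrt n},\qquad
\mathcal R_*=\inf_{\psi\in\widetilde\Psi}
\rho(\psi,\psi^*)\sqrt{1\vee|\log\rho(\psi,\psi^*)|},
\]
where the last expression is read as $0$ at $\psi=\psi^*$. Theorem~2.2 of
Belomestny (2013) concerns the choice
\begin{equation}\label{tuning}
\lambda=\varkappa+\lambda_n,\qquad \varkappa>0,\qquad
J(1)\log(1/\delta)\le\sqrt n .
\end{equation}
It asserts that, for some $C$ independent of $n$, $\delta$ and $\varkappa$,
with probability at least $1-\delta$,
\begin{align}
0\le Y(M_n)-Y^*&\le C(\varkappa+2\lambda_n)\,\mathcal R_*,\label{B1}\\
\sqrt{V(M_n)}&\le C(1+2\lambda_n/\varkappa)\,\mathcal R_*.\label{B2}
\end{align}
We call this the \emph{printed assertion}. To state its replacement, set
\[
\rho_*=\inf_{\psi\in\widetilde\Psi}\rho(\psi,\psi^*)\le\mathcal R_*,\qquad
\eta=\sqrt{\frac{\sigma(\CC+\sigma\log(4/\delta))}{n}},\qquad
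\ell=\log(en).
\]

\begin{thm}\label{thm}
There is an absolute constant $C_0$ such that, for all $n\ge2$, $0<\delta<1$
and $\lambda\ge0$, with probability at least $1-\delta$,
\begin{equation}\label{oracle}
Y(M_n)+\lambda\sqrt{V(M_n)}\le
\inf_{M\in\MM}\bigl\{Y(M)+\lambda\sqrt{V(M)}\bigr\}
+C_0\Theta(1+\lambda\sqrt\ell)\,\eta .
\end{equation}
On the same event,
\begin{equation}\label{both}
\bigl(Y(M_n)-Y^*\bigr)+\lambda\sqrt{V(M_n)}\le
3\Theta(1+\lambda)\rho_*+C_0\Theta(1+\lambda\sqrt\ell)\,\eta ,
\end{equation}
and both terms on the left are nonnegative.
\end{thm}

\begin{cor}\label{cor}
Assume \eqref{tuning}.
\begin{enumerate}
\item[(i)] If $\mathcal R_*>0$, the printed assertion holds with
$\inf_\MM Y$ in place of $Y^*$, for a constant $C$ depending on the class.
It holds verbatim if and only if $\inf_\MM Y=Y^*$.
\item[(ii)] If $\eta\sqrt\ell\le\mathcal R_*$, then with probability at least
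$1-\delta$,
\[
0\le Y(M_n)-Y^*\le C_1\Theta(1+\lambda)\mathcal R_*,\qquad
\sqrt{V(M_n)}\le C_1\Theta(1+1/\lambda)\mathcal R_*,
\]
where $C_1=C_0+3$. If also $\varkappa\ge\varkappa_0>0$, then \eqref{B1} and
\eqref{B2} hold verbatim with $C=C_1\Theta(1+1/\varkappa_0)$.
\end{enumerate}
\end{cor}

\textit{Discussion.} Part (i) settles the printed assertion for every class
with $\mathcal R_*>0$. For $\mathcal R_*=0$, the assertion says that the
algorithm finds a martingale with no bias and no variance, and
Example~\ref{e2} shows that this can fail. Part (ii) has a constant that
depends on the class only through $\Theta$, which matters when the class grows
with $n$. Its bounds imply those with the factors $1+\varkappa+2\lambda_n$ and
$(1+\varkappa+2\lambda_n)/\varkappa$, which are the ones reached at the end of
Part~3 of the original proof. Its hypothesis $\eta\sqrt\ell\le\mathcal R_*$
cannot simply be dropped, by Example~\ref{e3}.

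The main application in Belomestny (2013) remains valid. Take a sequence of
classes with $\Theta$ and $\sigma$ bounded and $\rho_*\to0$, and keep
$\varkappa$ and $\delta$ fixed in \eqref{tuning}. Since Theorem~\ref{thm} can
be applied at any confidence level, \eqref{both} gives $V(M_n)\to0$ in
probability whenever $\CC=o(n/\log n)$. The condition required there is
$\CC=O(\sqrt n)$, and under it we also get $Y(M_n)\to Y^*$ in probability.

\section{Counterexamples}\label{ex}

All examples use one model. Let $W$ be a Brownian motion with its usual
filtration, and take
\[
T=3,\qquad Z_t=\min\{(t-1)^+,1\}.
\]
The value process is identically $1$ and its Doob martingale is $0$. Let $\Psi$
consist of the continuous martingales starting at zero with bounded quadratic
variation, each serving as its own parameter, and let
$\rho(M,M')=\|\langle M-M'\rangle_3\|_\infty^{1/2}$. We take $\psi^*=0$ and
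$\Theta=\sigma=1$. A class with at most two elements has $\CC\le\log3$, and
then $\delta=1/2$ is admissible in \eqref{tuning} for every $n\ge2$. If $M$ is
constant after time $1$, then
\begin{equation}\label{form}
Z(M)=\max\Bigl\{\sup_{t\le1}(-M_t),\ 1-M_1\Bigr\}.
\end{equation}

\begin{exa}[The bias bound fails]\label{e1}
Let $A_t=W_t-W_{t\wedge2}$ and $\MM=\{A\}$. Then $\mathcal R_*=1$, $M_n=A$ and
\[
Y(M_n)-Y^*=\E\sup_{2\le t\le3}(W_2-W_t)=\sqrt{2/\pi}.
\]
For $\delta=1/2$ and $\varkappa=1/n$, the right-hand side of \eqref{B1} tends
to zero.
\end{exa}

For $0<h\le1/4$, let $B^h$ be $W$ stopped at time $1$ or on reaching $h$,
whichever comes first. Let $G_h$ be the event that $W$ reaches $h$ before time
$1$ and before reaching $h-1$. The reflection principle and the gambler's ruin
formula give
\[
\P(G_h^c)\le\P(|W_1|\le h)+h\le2h .
\]
For $0<a\le1$, formula \eqref{form} shows that
\begin{equation}\label{good}
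Z(aB^h)=1-ah\quad\text{on }G_h .
\end{equation}
Moreover, $Z(aB^h)\ge1-aB^h_1$. The inequality is strict if $W$ falls below
$-1/a$ and then reaches $h$ for the first time before time $1$, and this event
has positive probability. Hence $Y(aB^h)>1$. Together with \eqref{good}, this
also gives $V(aB^h)>0$.

\begin{exa}[Both bounds fail almost surely]\label{e2}
Put $h_k=2^{-k}$ and $\MM=\{0\}\cup\{h_kB^{h_k}:k\ge2\}$. Then
$N(\varepsilon)\le2+\log_2(1/\varepsilon)$ for $\varepsilon\le1$, so
$\CC<\infty$. The class contains the Doob martingale, so $\mathcal R_*=0$.

Fix any $n\ge2$ and $\lambda\ge0$. By the Borel--Cantelli lemma, almost surely
all $n$ sample paths lie in $G_{h_k}$ for all large $k$. For these $k$ the
sample variance vanishes, and by \eqref{good} the criterion in \eqref{Mn}
equals $1-4^{-k}$. At $M=0$ it equals $1$. The minimum is therefore attained,
and it is not attained at $0$. Thus $Y(M_n)>Y^*$ and $V(M_n)>0$ almost surely.
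No bound that is a multiple of $\mathcal R_*$ can hold, whatever the factor and
however large $n$ is.
\end{exa}

\begin{exa}[The size of the sampling error]\label{e3}
Let $h=1/(8n)$ and $\MM=\{0,B^h\}$. With probability at least $1-2nh=3/4$, all
sample paths lie in $G_h$, and then $M_n=B^h$ for every $\lambda\ge0$. The
variable $U=Z(B^h)-1+h$ vanishes on $G_h$ and has $\E U\ge h$. By the
Cauchy--Schwarz inequality, $(\E U)^2\le2h\,\E U^2$. Hence
\[
V(B^h)\ge(\E U)^2\Bigl(\frac1{2h}-1\Bigr)\ge\frac h4=\frac1{32n}.
\]
Here $\rho_*=0$, so for fixed $\lambda>0$ and $\delta=1/2$, \eqref{both} gives
$V(M_n)=O(n^{-1}\log n)$. This is optimal up to the logarithm. We make no such
claim for the sampling error in the bias bound.
\end{exa}

\begin{exa}[The constant in \eqref{B2} must depend on the class]\label{e4}
Let $H$ be $W$ stopped at time $1$ or on leaving $(-1/2,1/2)$. By \eqref{form},
$Z(H)=1-H_1$, so $Y(H)=1$ and $V(H)>0$. This is a minimizer of the kind
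discussed by Schoenmakers, Zhang and Huang (2013). Take $\MM=\{rA,H\}$ with
$0<r<1/e$, $\delta=1/2$ and $\varkappa=\lambda_n$. Since $Y(rA)>Y(H)$ and
$\lambda\to0$, the law of large numbers gives $\P(M_n=H)\to1$. So \eqref{B2}
requires $\sqrt{V(H)}\le3Cr\sqrt{\log(1/r)}$, which forces $C\to\infty$ as
$r\to0$. This explains the dependence on $\varkappa_0$ in
Corollary~\ref{cor}(ii).
\end{exa}

\begin{rem}
Example~\ref{e2} also locates a gap in the original argument. The
self-normalized inequality, Proposition~6.1 of Belomestny (2013), needs a
maximal inequality for \emph{normalized} variables. Proposition~6.4 there
provides one only for the unnormalized variables. In the example, the
self-normalized ratio has a zero denominator and a nonzero numerator for all
large $k$.
\end{rem}

\section{Conclusion}\label{concl}

The penalized dual algorithm is consistent. For a fixed positive penalty, its
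bias and standard deviation are controlled by the approximation error plus a
sampling error of order $\sqrt{\log n/n}$. Some sampling error must remain,
because a sample cannot reveal variance carried by events of probability much
smaller than $1/n$.

\section{Proofs of main results}\label{proofs}

Throughout, $\lesssim$ hides only absolute constants. We use the sub-Gaussian
Orlicz norm
\[
\|U\|_G=\inf\{a>0:\E e^{U^2/a^2}\le2\}.
\]
It satisfies $\|U\|_2\le\|U\|_G$, because $e^y\ge1+y$, and
$\|\E U\|_G\le\|U\|_G$, by Jensen's inequality.

\subsection{Proof of Theorem~\ref{thm}}

We first show that $Z(M(\psi))$ has sub-Gaussian increments. We then write it
as a sum of increments along a chain, and its centered square as a sum of
products. Each term is controlled by the following form of Bernstein's
inequality, proved in Section~\ref{lemproof}.

\begin{lem}\label{lem}
Let $\|u\|_G\le a$ and $\|w\|_G\le b$, where $u$ and $w$ need not be
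independent. For all $L\ge1$ and $x>0$, with probability at least $1-2e^{-x}$,
\[
|\En(uw)-\E(uw)|\le
7a\Bigl[\bigl(\|w\|_2+be^{-L/2}\bigr)\sqrt{\frac{Lx}{n}}+\frac{bLx}{n}\Bigr].
\]
\end{lem}

Dividing $Z$ and all the martingales by $\Theta$, we may assume that
$\Theta=1$. Write
\[
X_\psi=Z(M(\psi))-Y(M(\psi)),\qquad s(\psi)=\|X_\psi\|_2=\sqrt{V(M(\psi))},
\]
and note that $X_{\psi^*}=0$.

\medskip
\textit{Part 1: Increments.} Let $D=M(\psi)-M(\phi)$, $r=\rho(\psi,\phi)>0$ and
$S=\sup_{t\le T}|D_t|$. Then $|Z(M(\psi))-Z(M(\phi))|\le S$. The maximal
inequality for the positive supermartingales
$\exp(\pm\theta D-\theta^2\langle D\rangle/2)$, with $\theta=y/r^2$, gives
$\P(S>y)\le2e^{-y^2/(2r^2)}$. Hence
\[
\E e^{S^2/(6r^2)}\le1+\int_0^\infty e^t\cdot2e^{-3t}\,dt=2,
\]
that is, $\|S\|_G\le\sqrt6\,r$. It follows that
\begin{equation}\label{inc}
\|X_\psi-X_\phi\|_G\le5\rho(\psi,\phi),
\end{equation}
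and that $Y(M(\psi))$ and $s(\psi)$ are $3$-Lipschitz in $\psi$. In particular,
\begin{equation}\label{approx}
0\le Y(M(\psi))-Y^*\le3\rho(\psi,\psi^*),\qquad s(\psi)\le3\rho(\psi,\psi^*).
\end{equation}
So \eqref{oracle} implies \eqref{both}. If $\eta>\sigma$, then \eqref{approx}
also gives \eqref{oracle} for any $C_0\ge3$. We assume from now on that
$\eta\le\sigma$. Note that $\sigma/\sqrt n\le\eta$, since $\log(4/\delta)>1$.

\medskip
\textit{Part 2: The chain.} Fix a finite set $F\subset\widetilde\Psi$, and put
$\varepsilon_k=\sigma2^{-k}$ and $N_k=N(\varepsilon_k)$. For $k\ge1$, cover $F$
by $N_k$ balls of radius $\varepsilon_k$. In each ball that meets $F$, mark one
point of $F$ \emph{at which $s$ is smallest}. For $\psi\in F$, let $\pi_k\psi$
be the marked point of a ball containing $\psi$, and let $\pi_0\psi=\psi^*$.
Then, for all $k\ge0$,
\[
\rho(\pi_k\psi,\psi)\le2\varepsilon_k,\qquad s(\pi_k\psi)\le s(\psi).
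\]
Since $F$ is finite, $\pi_k\psi=\psi$ for large $k$. With
$u_k=X_{\pi_k\psi}-X_{\pi_{k-1}\psi}$ and
$w_k=X_{\pi_k\psi}+X_{\pi_{k-1}\psi}$, we have
\begin{equation}\label{tel}
X_\psi=\sum_{k\ge1}u_k,\qquad X_\psi^2=\sum_{k\ge1}u_kw_k ,
\end{equation}
both sums being finite. By \eqref{inc} and the choice of the marked points,
\[
\|u_k\|_G\le30\varepsilon_k,\qquad \|w_k\|_G\le10\sigma,\qquad
\|w_k\|_2\le2s(\psi).
\]
As $\psi$ varies, there are at most $N_k^2$ pairs $(\pi_{k-1}\psi,\pi_k\psi)$.
To each of them apply Lemma~\ref{lem} twice, with $u=u_k$, $a=30\varepsilon_k$
and
\[
x=x_k:=2\log N_k+k+\log(4/\delta).
\]
The first application has $(w,b,L)=(1,2,1)$, and the second has
$(w,b,L)=(w_k,10\sigma,\ell)$. All the resulting inequalities hold together
outside an event of probability at most
\[
\sum_{k\ge1}4N_k^2e^{-x_k}=\delta\sum_{k\ge1}e^{-k}<\delta .
\]

Since $N$ is nonincreasing,
$J(\varepsilon)\ge\varepsilon\sqrt{\log(1+N(\varepsilon))}$, and so
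\[
\sum_{k\ge1}\varepsilon_k\log N_k\le2\int_0^\sigma\log N(\varepsilon)\,
d\varepsilon\le2\CC .
\]
Also $\sum_{k\ge1}\varepsilon_k=\sigma$ and
$\sum_{k\ge1}k\varepsilon_k=2\sigma$. Therefore
\[
\sum_{k\ge1}\varepsilon_k\frac{x_k}n\le\frac{4\eta^2}\sigma,\qquad
\sum_{k\ge1}\varepsilon_k\sqrt{\frac{x_k}n}\le2\eta,
\]
where the second bound follows from the first by the Cauchy--Schwarz
inequality. Summing along \eqref{tel}, we find that with probability at least
$1-\delta$, for all $\psi\in F$,
\begin{align}
|\En X_\psi|&\lesssim\eta+\eta^2/\sigma\lesssim\eta,\label{mean}\\
|\En X_\psi^2-s^2(\psi)|&\lesssim
\bigl(s(\psi)+\sigma/\sqrt n\bigr)\sqrt\ell\,\eta+\ell\eta^2
\lesssim s(\psi)\sqrt\ell\,\eta+\ell\eta^2 .\label{square}
\end{align}
The constants do not depend on $F$. Let $F$ increase to the set $\Psi_0$ of
Remark~\ref{conv}. The events on which \eqref{mean} and \eqref{square} hold
throughout $F$ decrease, so their intersection has probability at least
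$1-\delta$. On it, separability and the continuity of $Y(M(\cdot))$ and $s$
extend both inequalities to all of $\widetilde\Psi$, almost surely.

\medskip
\textit{Part 3: The criterion.} Work on this event, fix $\psi$, and drop it
from the notation. Put $d=|(\En X^2)^{1/2}-s|$. Then \eqref{square} gives
\[
d\max\{s,d\}\le|\En X^2-s^2|\lesssim s\sqrt\ell\,\eta+\ell\eta^2 .
\]
If $d>\sqrt\ell\,\eta$, the last expression is at most
$2\sqrt\ell\,\eta\max\{s,d\}$. So $d\lesssim\sqrt\ell\,\eta$ in every case. By
the triangle inequality for the empirical $L^2$-norm and \eqref{mean},
\[
\Bigl|\bigl(\En(X-\En X)^2\bigr)^{1/2}-s\Bigr|\le d+|\En X|
\lesssim\sqrt\ell\,\eta .
\]
Since $1\le\sqrt{n/(n-1)}\le1+1/n$ and $s/n\le3\sigma/n\le3\eta$, we obtain
$|\sqrt{V_n}-s|\lesssim\sqrt\ell\,\eta$. Together with \eqref{mean}, this shows
that
\[
\sup_{M\in\MM}\Bigl|\bigl(\En Z(M)+\lambda\sqrt{V_n(M)}\bigr)
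-\bigl(Y(M)+\lambda\sqrt{V(M)}\bigr)\Bigr|\lesssim(1+\lambda\sqrt\ell)\,\eta .
\]
A minimizer of the first bracket minimizes the second up to twice this error,
which is \eqref{oracle}.\qed

\subsection{Proof of Lemma~\ref{lem}}\label{lemproof}

By scaling, take $a=b=1$. Put $U=uw$ and $q=u^2+w^2$. Then $|U|\le q/2$, and
$\E e^{q/2}\le2$ by the Cauchy--Schwarz inequality. Let $0<\theta\le1/(4L)$.
We have
\begin{align*}
U^2e^{\theta|U|}&\le4Lw^2e^{1/2}\le7Lw^2&&\text{on }\{q\le4L\},\\
U^2e^{\theta|U|}&\le\tfrac14q^2e^{q/8}\le9e^{q/4}\le9e^{-L}e^{q/2}
&&\text{on }\{q>4L\}.
\end{align*}
Thus $\E[U^2e^{\theta|U|}]\le v:=7L\|w\|_2^2+18e^{-L}$. The inequality
$e^y\le1+y+y^2e^{|y|}/2$ now gives
\[
\E e^{\pm\theta U}\le1\pm\theta\,\E U+\theta^2v/2
\le\exp(\pm\theta\,\E U+\theta^2v/2).
\]
By independence of the copies and Markov's inequality, with probability at
least $1-2e^{-x}$,
\[
|\En U-\E U|\le\frac{\theta v}2+\frac x{n\theta}.
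\]
For $1/\theta=4L+\sqrt{nv/x}$, the right-hand side is at most
$\frac32\sqrt{vx/n}+4Lx/n$. Finally,
$\sqrt v\le\sqrt{18L}\,(\|w\|_2+e^{-L/2})$ and $\frac32\sqrt{18}<7$.\qed

\subsection{Proof of Corollary~\ref{cor}}

(i) By \eqref{approx}, $\sqrt{V(M)}\le3\Theta\sigma$ for every $M\in\MM$. This
already gives \eqref{B2} with $C=3\Theta\sigma/\mathcal R_*$. Inserting the
same bound into \eqref{oracle}, we get
\[
Y(M_n)-\inf_\MM Y\le
\Theta\bigl(3\sigma+C_0\sqrt\ell\,\eta\bigr)\lambda+C_0\Theta\eta .
\]
From $\sqrt{\sigma\CC}\le(\sigma+\CC)/2$ we have $\eta\le(1+\sigma)\lambda_n$.
Under \eqref{tuning}, $\log(1/\delta)\le\sqrt{n/\log2}$, so $\sqrt\ell\,\eta$
is bounded in terms of $\sigma$ and $\CC$ alone. The right-hand side is
therefore at most a constant times $\varkappa+2\lambda_n$, and dividing that
constant by $\mathcal R_*$ proves the first claim. In particular, the printed
assertion holds if $\inf_\MM Y=Y^*$. Conversely, take $\delta=1/2$ and
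$\varkappa=1/n$ in \eqref{B1} and let $n\to\infty$. Since
$Y(M_n)\ge\inf_\MM Y$, this forces $\inf_\MM Y=Y^*$.

(ii) The right-hand side of \eqref{both} is at most
$C_1\Theta(1+\lambda)\mathcal R_*$, which gives both inequalities. For
$\varkappa\ge\varkappa_0$, use
$1+\lambda\le(1+1/\varkappa_0)(\varkappa+2\lambda_n)$ and
$1+1/\lambda\le1+1/\varkappa_0$.\qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Belomestny, D. (2013). Solving optimal stopping problems via empirical dual
optimization. \emph{Ann. Appl. Probab.} \textbf{23} 1988--2019.
arXiv:1309.2125.

Belomestny, D., Bender, C. and Schoenmakers, J. (2023). Solving optimal
stopping problems via randomization and empirical dual optimization.
\emph{Math. Oper. Res.} \textbf{48}. doi:10.1287/moor.2022.1306.

Belomestny, D., Hildebrand, R. and Schoenmakers, J. (2019). Optimal stopping
via pathwise dual empirical maximisation. \emph{Appl. Math. Optim.}
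\textbf{79}. WIAS Preprint 2043.

Belomestny, D., Iosipoi, L., Paris, Q. and Zhivotovskiy, N. (2022). Empirical
variance minimization with applications in variance reduction and optimal
control. \emph{Bernoulli} \textbf{28}. arXiv:1712.04667.

Bercu, B., Gassiat, E. and Rio, E. (2002). Concentration inequalities, large
and moderate deviations for self-normalized empirical processes.
\emph{Ann. Probab.} \textbf{30} 1576--1604.

Dirksen, S. (2015). Tail bounds via generic chaining. \emph{Electron. J.
Probab.} \textbf{20}. arXiv:1309.3522.

Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and
continuity of Gaussian processes. \emph{J. Funct. Anal.} \textbf{1} 290--330.

Gu\'edon, O., Mendelson, S., Pajor, A. and Tomczak-Jaegermann, N. (2007).
Subspaces and orthogonal decompositions generated by bounded orthogonal
systems. \emph{Positivity} \textbf{11} 269--283.

Haugh, M. B. and Kogan, L. (2004). Pricing American options: A duality
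approach. \emph{Oper. Res.} \textbf{52} 258--270.

Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample
variance penalization. In \emph{Proceedings of COLT 2009}. arXiv:0907.3740.

Mendelson, S. (2016). Upper bounds on product and multiplier empirical
processes. \emph{Stochastic Process. Appl.} \textbf{126}. arXiv:1410.8003.

Rogers, L. C. G. (2002). Monte Carlo valuation of American options.
\emph{Math. Finance} \textbf{12} 271--286.

Schoenmakers, J., Zhang, J. and Huang, J. (2013). Optimal dual martingales,
their analysis, and application to new algorithms for Bermudan products.
\emph{SIAM J. Financial Math.} \textbf{4}. arXiv:1111.6038.

van de Geer, S. (2014). On the uniform convergence of empirical norms and inner
products, with application to causal inference. \emph{Electron. J. Stat.}
\textbf{8}. arXiv:1310.5523.

\endgroup
\end{document}
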